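\documentclass[twocolumn,prl,10pt,aps]{revtex4-1}

\usepackage{amsmath,amssymb,bm}

\newcommand{\tr}[1]{{\rm tr}\left[#1\right]}
\newcommand{\Tr}{{\rm tr}\,}
\newcommand{\re}{{\rm Re}\,}
\def\idty{{\bf 1}}
\let\eps\varepsilon
\newcommand{\epsno}{\varepsilon_{\rm NO}}
\newcommand{\sfa}{{\sf A}}
\newcommand{\sfb}{{\sf B}}
\newcommand{\sfc}{{\sf C}}
\newcommand{\sfd}{{\sf D}}
\newcommand{\sfg}{{\sf G}}
\newcommand{\sfm}{{\sf M}}
\newcommand{\sr}{\sqrt{\rho}}

\begin{document}

\title{Direct tests of state-dependent measurement uncertainty relations: one bit is enough}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Can the trade-off between error and disturbance in a given quantum state be read off from recorded values? Busch and Stevens showed that it can when the approximating observables commute with their targets. They left open whether any state-dependent error obeys an uncertainty relation that is both {\em universal} and {\em directly testable}. We show that a quantum form of the mean absolute deviation does. It is measured by asking one sharp yes--no question ahead of the apparatus and counting how often the reading contradicts the answer. No commutativity is needed, and the error vanishes only for accurate measurements. We characterize the value deviations that can be tested with projective controls, and determine the exact trade-off for every pure state. In finite dimensions the resulting bound is positive in every state, pure or mixed, that admits no error-free joint measurement; this also answers a question of Ozawa. For position and momentum we obtain a state-dependent relation of Heisenberg's product form with optimal constant.
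\end{abstract}

\maketitle

\emph{Introduction.}\quad
The claim that measuring one quantity must disturb another can be tested only once error and disturbance have been given a meaning in terms of data. For figures of merit that rate a device over all its inputs, this has been achieved in several ways \cite{Werner04,BLW13,BHOW14,SRW16,RSH17}. An experimenter, however, usually works with a particular state and would like to know the errors incurred in that state.

The state-dependent relations of Ozawa \cite{Ozawa03} and Branciard \cite{Branciard13} use the noise-operator error $\epsno$. This quantity can vanish for an inaccurate measurement \cite{BLW14}, and experiments have reconstructed it from auxiliary preparations or weak values \cite{Erhart12,Lund10,Rozema12}. Busch and Stevens \cite{BS15} asked instead for a {\em direct test}, in which the error is obtained by an ordinary error analysis of the outcomes. They showed that an accurate control measurement placed ahead of the apparatus provides such a test for $\epsno$ if the approximating observable commutes with its target. They posed the problem of finding state-dependent errors whose trade-off relations are universal, nontrivial and directly testable.

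Other work meets some of these demands. Ozawa's locally uniform error \cite{Ozawa19,Sponar21} vanishes only for accurate measurements, but it is a supremum of $\epsno$ over a family of states and inherits its indirect determination. Tight pure-state bounds are known for any number of observables \cite{CWY24}, again for $\epsno$. The entropic relation of \cite{CF15} is operational and state-dependent, but its error concerns the prediction of a later measurement. Comparing output distributions in the given state alone yields no trade-off for joint measurements, since a device may ignore its input and sample from the correct distributions; related obstructions hold for sequential schemes \cite{KJR14}.

Here we solve the problem by changing the protocol of \cite{BS15} in one respect: the control measurement extracts only one bit. We first show that this gives a faithful error for arbitrary apparatuses, and explain why neither the squared deviation nor a complete control measurement will do. We then derive the trade-off, exactly for pure states and through explicit inequalities for general states, and evaluate it for qubits and for a family of larger systems. The longer derivations are given in the Supplement.

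\emph{Error as mean value deviation and its direct determination.}\quad
Let $A,B$ be selfadjoint operators on a separable Hilbert space, with spectral measures $\sfa,\sfb$, and let $\rho$ be a state. An approximate joint measurement is a positive operator valued measure (POVM) $\sfg$ with readings $(x,y)$ and marginals $\sfc,\sfd$. This includes a measurement of $\sfc$ followed by a sharp measurement of $B$, in which case the error of $\sfd$ is the disturbance of $B$. For finitely many values,
\begin{equation}\label{NO}
\epsno^2=\sum_{a,x}(a-x)^2\,\re\tr{\rho\,\sfa(a)\sfc(x)}.
\end{equation}

Our starting point is that $|a-x|$ is the length of the set of thresholds separating $a$ from $x$. More generally, consider costs
\begin{equation}\label{cut}
d(a,x)=\int\big|1_{S_t}(a)-1_{S_t}(x)\big|\,\nu(dt),
\end{equation}
known as {\em cut semimetrics} \cite{DL97}. On the real line we always take $S_t=(t,\infty)$ and $\nu(dt)=dt$, so that $d(a,x)=|a-x|$. On a finite value set we allow any finite family of subsets with positive weights. For example, the singletons with weight $\frac12$ give $d(a,x)=1-\delta_{ax}$. We call the family {\em complete} if it consists of the half-lines or, in the finite case, if the $1_{S_t}$ and the constants span all functions. Both examples are complete.

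Write $A_t=\sfa(S_t)$, $A_t^\perp=\idty-A_t$ and $C_t=\sfc(S_t)$. In each run we choose $t$ and ask whether the value of $A$ lies in $S_t$, by a L\"uders measurement of $\{A_t,A_t^\perp\}$. We then operate the apparatus and note whether its reading contradicts the answer. This happens with probability
\begin{equation}\label{et}
e_t=\tr{A_t\rho A_t(\idty-C_t)}+\tr{A_t^\perp\rho A_t^\perp C_t}.
\end{equation}
We define the error as
\begin{equation}\label{eps}
\eps=\int e_t\,\nu(dt).
\end{equation}
The disturbance $\eta$ is defined in the same way from $B$ and $\sfd$. It is measured in separate runs, by asking a question $B_s$ before the apparatus acts and checking the answer against the final $B$ measurement.

No reconstruction is involved. If values and readings lie in an interval of length $L$ and the threshold is drawn uniformly from it, then $\eps$ is $L$ times the probability of a contradiction. The estimate from $N$ runs has variance $\eps(L-\eps)/N$, whatever the dimension.

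The control does change the state, so we must explain why $\eps$ describes the apparatus in $\rho$. Let $\sfc=V^*\sfm V$ be any Naimark dilation, and put $M_t=\sfm(S_t)$. When \eqref{et} is expanded, the two terms $A_tC_tA_t$ cancel:
\begin{align}
e_t&=\tr{\rho\,(A_t+C_t-A_tC_t-C_tA_t)}\nonumber\\
&=\big\|(M_tV-VA_t)\sr\,\big\|_2^2 ,\label{key}
\end{align}
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. For a single two-valued observable this cancellation is known from the theory of successive measurements \cite{Johansen07,Fritz10}; see also \cite{Ozawa19,AV26}. Used for all $t$, it has the following consequences.

First, for finitely many values,
\begin{equation}\label{MH}
\eps=\sum_{a,x}d(a,x)\,\re\tr{\rho\,\sfa(a)\sfc(x)}.
\end{equation}
The strong control thus gives exactly the result that an infinitely weak one would give. If $\sfa$ and $\sfc$ commute, $\eps$ is the classical mean of $d$ in their joint distribution.

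Second, let $p_t=\tr{\rho A_t}$ and $q_t=\tr{\rho C_t}$ be the probabilities in the {\em undisturbed} state. Since $q_t-p_t$ is the inner product of $V\sr$ with the vector in \eqref{key},
\[
\int(p_t-q_t)^2\,\nu(dt)\le\eps .
\]

Third, for a complete family,
\begin{equation}\label{faithful}
\eps=0\iff \sfc(S)\rho=\sfa(S)\rho\ \text{ for all }S.
\end{equation}
Indeed, if $\eps=0$, the vector measure $S\mapsto(\sfm(S)V-V\sfa(S))\sr$ vanishes on the whole value set and on almost every $S_t$, hence identically. Multiplying by $V^*$ gives the right-hand side, and the converse follows from \eqref{key}. The condition in \eqref{faithful} is equivalent to Ozawa's definition of an accurate measurement of $A$ in $\rho$ \cite{Ozawa11,Ozawa19}. Hence $\eps$ is free of the defect of $\epsno$ noted above.

One may ask whether a better protocol would do the same for the squared deviation. Let $A$ have finite spectrum $\Omega$, and let the readings lie in $\Omega$. By a {\em projective control test} we mean a L\"uders measurement of a randomly chosen function of $A$, followed by the apparatus, with a nonnegative penalty assigned to each record. The random choice and the penalties do not depend on $\rho$ or $\sfc$. Both our protocol and that of \cite{BS15} are of this kind.

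(I) {\em Let $d$ be any real function on $\Omega\times\Omega$ with $d(a,a)=0$. There is a projective control test whose mean penalty equals the right-hand side of \eqref{MH} for all $\rho$ and $\sfc$ if and only if $d$ is a cut semimetric.}

Since $(a-x)^2$ violates the triangle inequality on any three points, $\epsno^2$ has such a test precisely when there are at most two values.

Alternatively, one could keep the complete control measurement of \cite{BS15} and adopt the observed rms deviation as the error, whether or not it equals $\epsno$. But an apparatus can detect such a control and adapt to it. Let $X,Y,Z$ be the Pauli operators, and on $\mathbb C^2\otimes\mathbb C^n$ take
\[
A=Z\otimes\idty+\idty\otimes R,\qquad B=X\otimes\idty,
\]
where $R$ has $n$ distinct eigenvalues in $[0,1/n]$. Prepare the qubit in an eigenstate of $Y$, and the second system in the uniform superposition $u$ of the eigenvectors of $R$. The apparatus tests whether the second system is in $u$. If so, it leaves the qubit alone and reports a random sign. If not, it measures and reports $Z$.

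A complete control of $B$ leaves $u$ intact and finds no disturbance. After a complete control of $A$, the test for $u$ succeeds with probability $1/n$, so the rms deviation is at most $1/n+\sqrt{2/n}$. Both deviations tend to zero, although $\frac12|\langle[A,B]\rangle|=1$ and $\|A\|,\|B\|\le2$. They therefore obey no dimension-independent commutator bound. In contrast, every threshold in $[-1+1/n,1)$ leaves $u$ intact and gives $e_t=\frac12$, so that $\eps\ge1-1/(2n)$.

\emph{Universal trade-off between error and disturbance.}\quad
The spread of $A$ that matches our error is
\[
g_A=\int p_t(1-p_t)\,\nu(dt),
\]
half the mean of $d$ for two independent outcomes of $A$. We assume that $g_A$ and $g_B$ are finite. On the real line this only requires finite first absolute moments.

Fix weights $\lambda,\mu>0$. Combine the questions about $A$ and $B$ into one index set $T$, with the measure $m$ equal to $\lambda\nu_A$ on the first part and $\mu\nu_B$ on the second. For $t\in T$ let $E_t$ be the projection $A_t$ or $B_t$, and let $\chi_t(x,y)\in\{0,1\}$ be the answer implied by the readings. Given a probability distribution $\pi$ of readings, put $p_t=\tr{\rho E_t}$, $q_t=\int\chi_t\,d\pi$, and
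\begin{align*}
K_\rho(t,s)&=\tr{\rho E_tE_s}-p_tp_s,\\
K_\pi(t,s)&=\textstyle\int\chi_t\chi_s\,d\pi-q_tq_s .
\end{align*}
These quantum and classical covariances are kernels of positive operators on $L^2(T,m)$. Define
\begin{align}
F(\rho,\pi)={}&\|p-q\|^2+\Tr K_\rho+\Tr K_\pi\nonumber\\
&-2\big\|K_\rho^{1/2}K_\pi^{1/2}\big\|_1 ,\label{F}
\end{align}
with $F=\infty$ if $\Tr K_\pi=\infty$. This is the squared distance between the means plus the squared Bures distance between the covariances, a combination familiar from \cite{Gelbrich90}. Our main result is the following.

(II) {\em Every joint measurement whose readings have distribution $\pi$ in the state $\rho$ satisfies}
\begin{equation}\label{main}
\lambda\eps+\mu\eta\ \ge\ F(\rho,\pi).
\end{equation}
{\em If $\rho$ is pure, then for every $\pi$ there is a joint measurement with this distribution that attains equality.}

The apparatus enters \eqref{main} only through observed frequencies: $\eps$ and $\eta$ come from runs with a control, and $\pi$ from runs without one. For a pure state $\psi$, the best bound valid for all apparatuses is
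\[
\Phi(\psi)=\inf_\pi F(\psi,\pi),
\]
an optimization over classical distributions only. The attainable pairs $(\eps,\eta)$ form a convex set, so these bounds determine its lower boundary. When the readings $y$ are eigenvalues of $B$, any joint measurement can be followed by the preparation of the corresponding eigenstate. The relation is then also tight for error and disturbance in a sequential scheme.

Since the errors are affine in the state, the bound extends to mixtures in the manner used for $\epsno$ in \cite{CWY24}:
\begin{equation}\label{roof}
\lambda\eps+\mu\eta\ \ge\ \Phi(\rho):=\sup\sum_iw_i\,\Phi(\psi_i),
\end{equation}
where the supremum is over decompositions $\rho=\sum_iw_i|\psi_i\rangle\langle\psi_i|$. This bound is nontrivial whenever any bound can be.

(III) {\em In finite dimensions, with finite value sets and complete families of questions, the following are equivalent: (a) $\Phi(\rho)=0$; (b) $\langle\psi|\sfa(a)\sfb(b)|\psi\rangle\ge0$ for all $a,b$ and all $\psi$ in the support of $\rho$; (c) some joint measurement has $\eps=\eta=0$.}

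In particular, two observables are simultaneously measurable in a pure state exactly when their Kirkwood--Dirac distribution is nonnegative. Ozawa \cite{Ozawa11} stated the necessity of this condition, and its sufficiency in dimension two, and asked whether it suffices in all dimensions.

There is also a closed inequality of commutator type. Put
\[
\Gamma=\frac14\iint\big\|\sr\,[A_t,B_s]\sr\,\big\|_1^2\ \nu_A(dt)\,\nu_B(ds).
\]

(IV) {\em One has $\Gamma\le g_Ag_B$, and every joint measurement with finite errors satisfies}
\begin{equation}\label{comm}
g_B\,\eps+g_A\,\eta+2\sqrt{(g_Ag_B-\Gamma)\,\eps\eta}\ \ge\ \Gamma .
\end{equation}

This follows by integrating Branciard's inequality, in the mixed-state form of \cite{Ozawa14}, over pairs of questions. It is not tight in general. For threshold questions and spectra of diameters $L_A,L_B$, the identity $[A,B]=\iint[A_t,B_s]\,dt\,ds$ and the Cauchy--Schwarz inequality give $\Gamma\ge|\tr{\rho[A,B]}|^2/(4L_AL_B)$. This is the dimension-independent bound that complete controls fail to provide.

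\emph{Position and momentum.}\quad
For $A=Q$ and $B=P$, the control asks on which side of a point the position or the momentum lies. Here $\Gamma>0$ in every state. A relation closer to Heisenberg's involves the coherence length
\[
\ell_Q=\iint|a-a'|\,\big|\langle a|\sr\,|a'\rangle\big|^2\,da\,da',
\]
a first-moment analogue of the skew information \cite{WY63}, and its counterpart $\ell_P$ in the momentum representation. Let $c\hbar$ be the infimum of $\tr{\tau|Q|}\tr{\tau|P|}$ over all states $\tau$. The number $c\approx0.3047$ is the optimal constant in Werner's state-independent relation \cite{Werner04}.

(V) {\em For every state and joint measurement for which the four quantities are finite,}
\begin{equation}\label{QP}
\big(\sqrt\eps+\sqrt{\ell_Q}\big)^2\big(\sqrt\eta+\sqrt{\ell_P}\big)^2\ \ge\ c\hbar .
\end{equation}
{\em The constant $c$ cannot be increased.}

For an uncorrelated Gaussian state with standard deviations $\sigma_Q,\sigma_P$, one has $\ell_Q\le\hbar/(\sqrt2\sigma_P)$ and $\ell_P\le\hbar/(\sqrt2\sigma_Q)$. Thus in a single thermal state with $\sigma_Q\sigma_P\gg\hbar$, errors well above these coherence lengths obey Heisenberg's product form up to small corrections. Some correction is unavoidable, since an accurate position measurement with a constant momentum reading has $\eps\eta=0$.

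\emph{Testing qubit and qudit uncertainty relations.}\quad
If values and readings are $\pm1$, there is only one question to ask, and \eqref{NO} and \eqref{MH} give $\epsno^2=2\eps$. The strong measurement method of \cite{BS15} therefore applies to all such approximators, including the noncommuting ones of the Vienna experiment \cite{Erhart12}. For $A=Z$, $B=X$ and an eigenstate of $Y$, we find $\Phi=\lambda+\mu-\sqrt{\lambda^2+\mu^2}$. For $\eps,\eta\le1$ this is equivalent to
\[
(1-\eps)^2+(1-\eta)^2\le1 .
\]
Branciard's qubit inequality, discussed in \cite{BS15}, is thus the simplest case of (II).

In higher dimensions, (II) detects trade-offs that commutator expectations miss. Let $H$ be a real Hadamard matrix of order $n>1$ with all row and column sums equal to $\sqrt n$. Examples are the tensor powers of the $4\times4$ matrix with entries $1-2\delta_{xy}$. Let $A$ and $B$ be nondegenerate, with eigenvectors $|x\rangle$ and $|b_y\rangle=n^{-1/2}\sum_xH_{xy}|x\rangle$, and take $\psi=n^{-1/2}\sum_x|x\rangle$. All these vectors are real, so $\langle\psi|[f(A),g(B)]|\psi\rangle=0$ for all $f,g$. The Ozawa and Branciard bounds therefore vanish, also for the locally uniform error. Yet for the cost $1-\delta_{ax}$ the tight relation is
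\begin{equation}\label{Had}
\frac{n}{n-1}(\lambda\eps+\mu\eta)\ge\lambda+\mu-\sqrt{\lambda^2+\mu^2+\frac{2\lambda\mu}{1+\sqrt n}}\,.
\end{equation}
For two qubits ($n=4$) it gives $\eps+\eta\ge\frac32-\sqrt{3/2}$.

In summary, state-dependent measurement uncertainty relations can be universal and directly testable at once. It suffices to replace the rms deviation by the mean absolute deviation, and the complete control measurement by a single yes--no question. The resulting trade-off is exact for pure states. For mixed states we have a bound that, in finite dimensions, vanishes only when it must, and a position--momentum relation with optimal constant. We do not claim that these bounds are attained in every mixed state.

\onecolumngrid

\section*{Supplement\\ One-bit controls: derivation of the trade-off relations}

Inner products are linear in the second argument, and operators are treated as vectors with the Hilbert--Schmidt inner product. For a joint measurement we fix a Naimark dilation $\sfg=V^*\sfm V$ and put $M_t=\int\chi_t\,d\sfm$ for $t\in T$. These projections commute, and Eq.~\eqref{key} gives
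\[
\lambda\eps+\mu\eta=\int_Te_t\,m(dt),\qquad e_t=\big\|(M_tV-VE_t)\sr\,\big\|_2^2 .
\]

\emph{Testable costs: proof of (I).}\quad
Sufficiency is Eq.~\eqref{MH}. For necessity, note that each outcome of a control corresponds to a subset $S\subseteq\Omega$. The mean penalty is therefore $\sum_{S,x}w(S,x)\tr{\sfa(S)\rho\,\sfa(S)\sfc(x)}$ with some $w(S,x)\ge0$. Define
\[
k_x(a,a')=\sum_{S\ni a,a'}w(S,x),\qquad
h_x(a,a')=k_x(a,a')-\tfrac12\big(d(a,x)+d(a',x)\big),
\]
and $N_x=\sum_{a,a'}h_x(a,a')\,\sfa(a)\rho\,\sfa(a')$. The hypothesis says that $\sum_x\tr{N_x\sfc(x)}=0$ for all $\rho$ and $\sfc$. Choosing $\sfc(x)=E$ and $\sfc(x')=\idty-E$, with arbitrary $0\le E\le\idty$, shows that $\Tr N_x=0$ and that $N_x$ is independent of $x$.

For eigenstates of $A$, the first property gives $k_x(a,a)=d(a,x)$. For a pure state with all $\sfa(a)\psi\ne0$, the operators $\sfa(a)\rho\,\sfa(a')$ are linearly independent, so the second property shows that $h_x=h$ is independent of $x$. Since $0\le k_a(a,a')\le k_a(a,a)=0$, evaluating at $x=a$ yields $h(a,a')=-\frac12d(a',a)$. For any fixed $x$ it follows that
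\[
\sum_Sw(S,x)\,\big|1_S(a)-1_S(a')\big|=k_x(a,a)+k_x(a',a')-2k_x(a,a')=-2h(a,a')=d(a',a).
\]
Thus $d$ has the form \eqref{cut}.

\emph{The exact trade-off: proof of (II).}\quad
The argument uses the polar decomposition as in Uhlmann's theorem \cite{Uhlmann76}. Put
\[
\xi_t=(E_t-p_t)\sr,\qquad \vartheta_t=(M_t-q_t)V\sr .
\]
Then $\langle\xi_t,\xi_s\rangle=K_\rho(t,s)$ and $\langle\vartheta_t,\vartheta_s\rangle=K_\pi(t,s)$. Both $V\xi_t$ and $\vartheta_t$ are orthogonal to the unit vector $V\sr$, so
\begin{equation}\label{split}
e_t=(p_t-q_t)^2+\|\vartheta_t-V\xi_t\|^2 .
\end{equation}
We have $\int\|\xi_t\|^2dm=\Tr K_\rho=\lambda g_A+\mu g_B<\infty$. If $\Tr K_\pi=\int\|\vartheta_t\|^2dm$ is infinite, then so is $\lambda\eps+\mu\eta$, and both assertions are trivial. Otherwise,
\[
\Xi f=\int f(t)\,\xi_t\,m(dt),\qquad \Theta f=\int f(t)\,\vartheta_t\,m(dt)
\]
define Hilbert--Schmidt operators on $L^2(T,m)$. They have polar decompositions $\Xi=U_1K_\rho^{1/2}$ and $\Theta=U_2K_\pi^{1/2}$. Integrating \eqref{split} gives
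\[
\lambda\eps+\mu\eta=\|p-q\|^2+\Tr K_\rho+\Tr K_\pi-2\,\re\tr{\Theta^*V\Xi}.
\]
Since $U_2^*VU_1$ is a contraction,
\[
\big|\tr{\Theta^*V\Xi}\big|=\Big|\tr{U_2^*VU_1K_\rho^{1/2}K_\pi^{1/2}}\Big|\le\big\|K_\rho^{1/2}K_\pi^{1/2}\big\|_1 .
\]
This proves \eqref{main}.

Now let a pure state $\psi$ and a distribution $\pi$ with $\Tr K_\pi<\infty$ be given. Define $\Xi$ and $\Theta$ as above, but from the vectors $\xi_t=(E_t-p_t)\psi$ and the functions $\vartheta_t=\chi_t-q_t\in L^2(\pi)$. Their Gram kernels are again $K_\psi$ and $K_\pi$, so $\|\Theta\Xi^*\|_1=\|K_\psi^{1/2}K_\pi^{1/2}\|_1$.

Take the polar decomposition $\Theta\Xi^*=U|\Theta\Xi^*|$. All $\xi_t$ are orthogonal to $\psi$, and all $\vartheta_t$ are orthogonal to the constant function $1$. Hence $U\psi=0$ and $U^*1=0$, and $W=U+|1\rangle\langle\psi|$ is a partial isometry into $L^2(\pi)$ with $W\psi=1$. With $1_\Delta$ acting by multiplication,
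\[
\sfg(\Delta)=W^*1_\Delta W+\pi(\Delta)\,(\idty-W^*W)
\]
is a POVM. It satisfies $\sfg(\Delta)\psi=W^*1_\Delta$, so its distribution in $\psi$ is $\pi$. Using the first line of \eqref{key} and $WE_t\psi=p_t1+U\xi_t$, we obtain
\[
e_t=p_t+q_t-2\,\re\langle\chi_t,WE_t\psi\rangle
=(p_t-q_t)^2+p_t(1-p_t)+q_t(1-q_t)-2\,\re\langle\vartheta_t,U\xi_t\rangle .
\]
Finally, $\int\langle\vartheta_t,U\xi_t\rangle\,dm=\tr{U\,\Xi\,\Theta^*}=\|\Theta\Xi^*\|_1$. Therefore $\lambda\eps+\mu\eta=F(\psi,\pi)$.

For the cost $|a-x|$ and a finite spectrum, nothing is lost by restricting the readings to eigenvalues. Move a reading outside the convex hull of the spectrum to the nearest endpoint. Round any other reading at random to one of the two neighbouring eigenvalues, preserving its mean. On each spectral gap $A_t$ is constant and $\int C_t\,dt$ is unchanged, so $\int e_t\,dt$ is unchanged. Outside the hull, $e_t$ becomes zero.

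\emph{Error-free joint measurements: proof of (III).}\quad
The implication (c)$\Rightarrow$(a) follows from \eqref{roof}.

Assume (a). Every unit vector $\psi$ in the support of $\rho$ occurs with positive weight in some decomposition of $\rho$, so $\Phi(\psi)=0$. The function $F(\psi,\cdot)$ is continuous on a compact simplex and therefore vanishes at some $\pi$. By (II), some joint measurement has zero errors in $\psi$. Let $\sfm_1,\sfm_2$ be the marginals of its dilation. The proof of \eqref{faithful} gives $\sfm_1(a)V\psi=V\sfa(a)\psi$ and $\sfm_2(b)V\psi=V\sfb(b)\psi$. Hence $\langle\psi|\sfa(a)\sfb(b)|\psi\rangle=\pi(a,b)\ge0$, which is (b).

Assume (b), and let $\Pi$ be the support projection of $\rho$. The operators $\Pi\sfa(a)\sfb(b)\Pi$ are positive and sum to $\Pi$, so they form a POVM on the support. Dilate it as $V_0^*\sfm_1(a)\sfm_2(b)V_0$ with commuting spectral measures $\sfm_1,\sfm_2$. For $\phi,\phi'$ in the support,
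\begin{align*}
\langle\sfm_1(a)V_0\phi,\sfm_2(b)V_0\phi'\rangle&=\langle\sfa(a)\phi,\sfb(b)\phi'\rangle,\\
\langle\sfm_1(a)V_0\phi,\sfm_1(a')V_0\phi'\rangle&=\delta_{aa'}\langle\phi,\sfa(a)\phi'\rangle=\langle\sfa(a)\phi,\sfa(a')\phi'\rangle,
\end{align*}
and similarly for two values of $B$. The assignments $\sfa(a)\phi\mapsto\sfm_1(a)V_0\phi$ and $\sfb(b)\phi\mapsto\sfm_2(b)V_0\phi$ therefore extend to an isometry $W$ on the span of these vectors. We set $W=0$ on the orthogonal complement. Summing over $a$ gives $W\phi=V_0\phi$. For any probability distribution $\pi_0$, the POVM
\[
\sfg(a,b)=W^*\sfm_1(a)\sfm_2(b)W+\pi_0(a,b)\,(\idty-W^*W)
\]
satisfies $\sfc(a)\phi=W^*\sfm_1(a)V_0\phi=\sfa(a)\phi$, and likewise $\sfd(b)\phi=\sfb(b)\phi$. By \eqref{faithful}, this proves (c).

\emph{The commutator bound: proof of (IV).}\quad
Fix a question $t$ about $A$ and a question $s$ about $B$. Put $v_t=p_t(1-p_t)$, $v_s=p_s(1-p_s)$ and $\gamma=\gamma_{ts}=\frac12\|\sr\,[A_t,B_s]\sr\|_1$. The inequality of \cite{Branciard13,Ozawa14} states that $\gamma^2\le v_tv_s$ and
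\begin{equation}\label{BO}
v_se_t+v_te_s+2\sqrt{e_te_s}\,\sqrt{v_tv_s-\gamma^2}\ \ge\ \gamma^2 .
\end{equation}
We recall their geometric proof for completeness. We may assume $\gamma>0$. Choose a selfadjoint unitary $J$ with $\frac1{2i}\tr{\sr\,[A_t,B_s]\sr\,J}=\gamma$, and set
\[
\alpha=V(A_t-p_t)\sr,\quad \alpha'=(M_t-p_t)V\sr,\quad
\beta=-iV(B_s-p_s)\sr\,J,\quad \beta'=-i(M_s-p_s)V\sr\,J .
\]
Then $\|\alpha\|^2=v_t$, $\|\beta\|^2=v_s$, $\|\alpha-\alpha'\|^2=e_t$ and $\|\beta-\beta'\|^2=e_s$. Moreover $\re\langle\alpha,\beta\rangle=\gamma$, whereas $\re\langle\alpha',\beta'\rangle=0$ because $M_t$ and $M_s$ commute. In particular, $\gamma=\sqrt{v_tv_s}\,\sin\varphi$ for some $0<\varphi\le\pi/2$.

If $\alpha'$ or $\beta'$ vanishes, \eqref{BO} is immediate. Otherwise, let $\theta_1\in[0,\pi/2]$ be the angle between the real lines through $\alpha$ and $\alpha'$, and let $\theta_2$ be the corresponding angle for $\beta$ and $\beta'$. Then $e_t\ge v_t\sin^2\theta_1$ and $e_s\ge v_s\sin^2\theta_2$. The triangle inequality for angles between lines gives $\theta_1+\theta_2\ge\varphi$. Decrease the two angles until their sum is $\varphi$. They then satisfy
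\[
\sin^2\theta_1+\sin^2\theta_2+2\sin\theta_1\sin\theta_2\cos\varphi=\sin^2\varphi ,
\]
and multiplication by $v_tv_s$ gives \eqref{BO}.

Integrating $\gamma_{ts}^2\le v_tv_s$ with respect to $\nu_A\times\nu_B$ gives $\Gamma\le g_Ag_B$. Integrating \eqref{BO} gives \eqref{comm}, since by the Cauchy--Schwarz inequality
\[
\iint\sqrt{e_te_s}\,\sqrt{v_tv_s-\gamma_{ts}^2}\ \nu_A(dt)\,\nu_B(ds)\le\sqrt{\eps\eta}\,\sqrt{g_Ag_B-\Gamma}\,.
\]

For position and momentum, suppose that $\Gamma=0$. The expression $\tr{\rho\,[\sfa(S),\sfb(S')]}$ is a complex measure in each argument and vanishes for almost all pairs of half-lines, so it vanishes identically. Hence $\tr{\rho\,[e^{iuQ},e^{ivP}]}=0$ for all $u,v$. The Weyl relation then gives $\tr{\rho\,e^{iuQ}e^{ivP}}=0$ whenever $0<\hbar|uv|<2\pi$. This contradicts continuity at $u=v=0$, so $\Gamma>0$.

\emph{Position and momentum: proof of (V).}\quad
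We compare our control with one performed on a purifying system, as in the entangled-reference errors of \cite{BHOW14,SRW16}. For the position thresholds $A_t$, define
\[
\tilde e_t=\big\|M_tV\sr-V\sr\,A_t\big\|_2^2=p_t+q_t-2\,\tr{\sr\,C_t\sr\,A_t},\qquad \tilde\eps=\int\tilde e_t\,dt ,
\]
and define $\tilde\eta$ similarly for momentum. By \eqref{key}, $\sqrt{\tilde e_t}\le\sqrt{e_t}+\|[A_t,\sr\,]\|_2$. By \eqref{cut}, $\int\|[A_t,\sr\,]\|_2^2\,dt=\ell_Q$. Minkowski's inequality therefore gives
\begin{equation}\label{Mink}
\sqrt{\tilde\eps}\le\sqrt\eps+\sqrt{\ell_Q},\qquad \sqrt{\tilde\eta}\le\sqrt\eta+\sqrt{\ell_P}\,.
\end{equation}

The map $\Delta\mapsto\sr\,\sfg(\Delta)\sr$ is a positive trace-class valued measure with trace $\pi(\Delta)$. By the Radon--Nikodym property of the trace class, it equals $\int_\Delta\tau_{xy}\,d\pi$ for a measurable family of states $\tau_{xy}$, whose mean is $\rho$. Consequently $\tilde e_t=\int\tr{\tau_{xy}\,|A_t-1_{S_t}(x)|}d\pi$. Integrating over $t$, and arguing in the same way for momentum, we obtain
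\[
\tilde\eps=\int\tr{\tau_{xy}|Q-x|}d\pi,\qquad \tilde\eta=\int\tr{\tau_{xy}|P-y|}d\pi .
\]
A phase space translation shows that the product of the two integrands is at least $c\hbar$. The Cauchy--Schwarz inequality gives $\tilde\eps\tilde\eta\ge c\hbar$, and \eqref{QP} follows from \eqref{Mink}.

An uncorrelated Gaussian state is, up to displacement and scaling, a thermal oscillator state. Its mean occupation $\bar n$ is given by $r:=\hbar/(2\sigma_Q\sigma_P)=1/(2\bar n+1)$. For the centred state, summation in the number basis gives
\[
\tr{\sr\,Q\sr\,Q}=\sigma_Q^2\,\frac{2\sqrt{\bar n(\bar n+1)}}{2\bar n+1}=\sigma_Q^2\sqrt{1-r^2}\,.
\]
Since $|\langle a|\sr\,|a'\rangle|^2$ is a probability density,
\[
\ell_Q^2\le\big\|[Q,\sr\,]\big\|_2^2=2\sigma_Q^2\big(1-\sqrt{1-r^2}\big)\le2\sigma_Q^2r^2=\frac{\hbar^2}{2\sigma_P^2}\,,
\]
and similarly for $\ell_P$.

To see that $c$ is optimal, take the covariant phase space observable generated by a state $\tau$ \cite{Werner04}. Its marginals are $Q$ and $P$ with added independent noise, distributed up to sign as $Q$ and $P$ in $\tau$. They commute with their targets, so $\eps=\tr{\tau|Q|}$ and $\eta=\tr{\tau|P|}$ in every input state. For Gaussian inputs with $\sigma_Q,\sigma_P\to\infty$, the left-hand side of \eqref{QP} tends to $\tr{\tau|Q|}\tr{\tau|P|}$. The infimum of this product is $c\hbar$.

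\emph{Evaluation of the examples.}\quad
For $A=Z$, $B=X$, readings $\pm1$ and $Y\psi=\psi$, the set $T$ reduces to two points of masses $2\lambda$ and $2\mu$, with $p_1=p_2=\frac12$. In the corresponding orthonormal basis,
\[
K_\psi=\frac12\begin{pmatrix}\lambda&i\sqrt{\lambda\mu}\\-i\sqrt{\lambda\mu}&\mu\end{pmatrix}.
\]
This matrix has rank one, so $\|K_\psi^{1/2}K_\pi^{1/2}\|_1^2=\tr{K_\psi K_\pi}$. Since $K_\pi$ is real and symmetric,
\[
F(\psi,\pi)=\lambda+\mu-2\sqrt{\lambda^2q_1(1-q_1)+\mu^2q_2(1-q_2)}\,.
\]
The minimum, attained at $q_1=q_2=\frac12$, is $\lambda+\mu-\sqrt{\lambda^2+\mu^2}$.

In the Hadamard example, $T$ consists of $n$ points of mass $\lambda/2$ and $n$ points of mass $\mu/2$, and all $p_t$ equal $1/n$. For every $\pi$,
\[
\Tr K_\psi=\|p-q\|^2+\Tr K_\pi=\frac{\lambda+\mu}{2}\,\frac{n-1}{n}\,.
\]
Let $\Pi_0=\idty-|\psi\rangle\langle\psi|$. The vectors $\xi_t$ are $\xi_x=n^{-1/2}\Pi_0|x\rangle$ for $A$ and $\xi'_y=n^{-1/2}\Pi_0|b_y\rangle$ for $B$. With $\kappa=1/(1+\sqrt n)$, they satisfy
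\[
\|\xi_x\|^2=\|\xi'_y\|^2=\frac{n-1}{n^2},\qquad
\langle\xi_x,\xi'_y\rangle=\frac{\sqrt n\,H_{xy}-1}{n^2}\le\kappa\,\frac{n-1}{n^2}\,.
\]
The operator $\Sigma=4\,\Xi K_\pi\Xi^*$ is the covariance, under $\pi$, of the random vector $\lambda\xi_x+\mu\xi'_y$. It has rank at most $n-1$, so
\[
2\big\|K_\psi^{1/2}K_\pi^{1/2}\big\|_1=\Tr\sqrt\Sigma\le\sqrt{(n-1)\,\Tr\Sigma}\le\frac{n-1}{n}\sqrt{\lambda^2+\mu^2+2\kappa\lambda\mu}\,.
\]
This proves \eqref{Had}.

For equality, take $\pi(x,y)=(1+H_{xy})/[n(n+\sqrt n)]$. Its marginals are uniform, so the random vector has mean zero, and $|\xi_x\rangle\langle\xi_x|$ and $|\xi'_y\rangle\langle\xi'_y|$ each have mean $\Pi_0/n^2$. From
\[
\sum_{x,y}(1+H_{xy})\,|x\rangle\langle b_y|=n\,|\psi\rangle\langle\psi|+\sqrt n\,\idty
\]
it follows that $|\xi_x\rangle\langle\xi'_y|$ has mean $\kappa\Pi_0/n^2$. Hence $\Sigma=(\lambda^2+\mu^2+2\kappa\lambda\mu)\,\Pi_0/n^2$, and both estimates above are equalities. By (II), the bound \eqref{Had} is attained for all $\lambda,\mu>0$.

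\end{document}
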